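\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ITP}{\operatorname{ITP}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\Lev}{\operatorname{Lev}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Pm}{\mathcal{P}_\mu}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sb}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}

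\title[The super tree property below $\aleph_{\omega_n}$]{The super tree property at all successors of singulars below $\aleph_{\omega_n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The super tree property (ITP) is known to be consistent on any countable initial segment of the successors of singular cardinals. We show from supercompact cardinals that for each $n<\omega$, it is consistent with GCH that ITP holds at the successor of every singular cardinal below $\aleph_{\omega_n}$, of any cofinality. In the same model the narrow system property fails at each of these successors, so it is not a consequence of ITP.
\end{abstract}

\maketitle

\section{Introduction}

Several large cardinal notions split into inaccessibility and a compactness principle that makes sense at any regular cardinal. For weak compactness this principle is the tree property. For strong compactness it is the strong tree property, and for supercompactness it is the super tree property, $\ITP$ \cite{Mag74,Weiss}. A long-standing program asks at how many small cardinals these principles can hold at once.

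Successors of singular cardinals require their own methods. The results that lead to this paper are the following.
\begin{enumerate}
\item (Magidor--Shelah \cite{MS}) The tree property is consistent at $\aleph_{\omega+1}$. Sinapova \cite{Sin} and Neeman \cite{Nee} gave constructions from $\omega$ many supercompacts.
\item (Fontanella \cite{Fon}; Hachtman--Sinapova \cite{HS}) The same is true of the strong tree property and of $\ITP$, respectively.
\item (Golshani--Hayut \cite{GH}) For each countable ordinal $\vartheta$, the tree property can hold at the first $\vartheta$ successors of singulars.
\item (Adkisson, 2026 \cite{Ad3}) For each countable ordinal $\vartheta$, $\ITP$ can hold at the first $\vartheta$ successors of singulars.
\end{enumerate}
Adkisson \cite{Ad1,Ad2,Ad3} has also obtained the strong tree property at successors of singulars of many different cofinalities, on sets that are not initial segments. Golshani and Hayut asked whether the tree property can hold at the successor of every singular cardinal. To our knowledge, no uncountable initial segment has been reached before, even for the ordinary tree property. We prove the following.

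\begin{theorem}\label{main}
Let $1\leq n<\omega$. Suppose that GCH holds, that $\kappa_0<\dots<\kappa_{n-1}$ are supercompact, and that there are $\kappa_{n-1}^+$ many supercompact cardinals above them. Then there is a forcing extension in which GCH holds and $\ITP$ holds at the successor of every singular cardinal below $\aleph_{\omega_n}$.
\end{theorem}

Here $\aleph_{\omega_n}$ is computed in the extension. For $n=1$ we get $\ITP$ at $\aleph_{\alpha+1}$ for all countable limit $\alpha$ in a single model, from the large cardinals used in \cite{GH} and \cite{Ad3}. For larger $n$ the segment also contains singular cardinals of cofinalities $\omega_1,\dots,\omega_{n-1}$. The model depends on $n$, and we do not settle the full question of Golshani and Hayut.

Our second result concerns the narrow system property of Lambie-Hanson \cite{LH}. Whether it follows from the strong tree property is stated as open in \cite{Ad4}. The answer is negative, even for $\ITP$.

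\begin{theorem}\label{narrow}
In the model constructed for Theorem~\ref{main}, for every successor $\mu<\aleph_{\omega_n}$ of a singular cardinal there is a concrete $\Pm(\mu)$-system of countable width with no cofinal branch.
\end{theorem}

Let us describe the proof of Theorem~\ref{main}. In \cite{Sin,Nee}, the tree property at $\nu^+$ is obtained by collapsing a suitable cardinal $\rho$, which depends on a ladder cofinal in $\nu$. Golshani and Hayut fix one $\rho$ that serves stationarily many $\nu$. They then find a countable closed set whose limit points are among these $\nu$ and which contains their ladders. Uncountable sets of this kind need not exist, so we add them by forcing. That forcing destroys stationary sets, and so falls outside the products of small and closed posets treated in \cite{Nee,HS,Ad1}. We show that it is enough for it to add no large cliques to hypergraphs on $\rho^+$. This also removes the requirement of $\rho^{++}$-closure that limits the results of \cite{Ad3} on several cofinalities to the strong tree property.

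The paper is organized as follows. Section 2 collects definitions and standard facts. In Section 3 we prove an indestructible form of $\ITP$ at the successor of one singular cardinal. Section 4 contains the forcing that adds long sets containing ladders. In Section 5 we prove the two theorems, and Section 6 lists open problems.

\section{Preliminaries and notation}

We write $q\leq p$ when $q$ is the stronger condition, and identify conditions that extend each other. A poset is $\tau$-closed ($\tau$-directed closed) if decreasing sequences (directed sets) of size less than $\tau$ have lower bounds. The class of ordinals of cofinality $\theta$ is $\cof(\theta)$. It will be useful to index lists by cofinal subsets of $\Pm(\lambda)$.

\begin{definition}
Let $\mu\leq\lambda$ with $\mu$ regular and uncountable, and let $D\subseteq\Pm(\lambda)$ be cofinal. A \emph{$D$-list} is a sequence $d=\la d_z\mid z\in D\ra$ with $d_z\subseteq z$. Its levels are
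\[
\Lev_d(z)=\{d_y\cap z\mid z\subseteq y\in D\}\qquad(z\in D),
\]
and it is \emph{thin} if they all have size less than $\mu$. A set $b\subseteq\lambda$ is a \emph{cofinal branch} if $b\cap z\in\Lev_d(z)$ for all $z\in D$. It is an \emph{ineffable branch} if $\{z\in D\mid d_z=b\cap z\}$ is stationary in $\Pm(\lambda)$.

$\ITP_\mu$ says that for all $\lambda\geq\mu$, every thin $\Pm(\lambda)$-list has an ineffable branch. If $W$ is a ground model and $\Pm(\lambda)\cap W$ is cofinal for all $\lambda$, then $\ITP^W_\mu$ says the same about $(\Pm(\lambda)\cap W)$-lists.
\end{definition}

By restricting lists, we see that $\ITP^W_\mu$ implies $\ITP_\mu$. Every club in $\Pm(\lambda)$ contains one of the form
\[
C_F=\{z\mid z\cap\mu\in\mu\text{ and $z$ is closed under }F\},\qquad F:[\lambda]^{<\omega}\to\lambda,
\]
so stationarity is downward absolute. Ineffable branches are cofinal. Hence, if $W\subseteq N\subseteq N'$ and $N'$ has no new cofinal branches through the thin $(\Pm(\lambda)\cap W)$-lists of $N$, then $\ITP^W_\mu$ passes from $N'$ down to $N$.

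The next fact is due to Magidor and Shelah \cite{MS} for trees, and to Adkisson \cite[Lemma 2.20]{Ad1} in general.

\begin{fact}\label{branch}
Let $\nu$ be a singular strong limit, $\mu=\nu^+$, and $\cf(\nu)\leq\delta<\nu$. Suppose $|\A|\leq\delta$ and $\R$ is $\delta^+$-closed. Then over $V^{\A}$ the poset $\R$ has the thin $\mu$-approximation property. That is, if $\dot b$ is an $\R$-name for a subset of $\lambda$, and each $\dot b\cap z$ for $z\in\Pm(\lambda)^{V^{\A}}$ is forced into a set in $V^{\A}$ of size less than $\mu$, then $\dot b$ is forced to be in $V^{\A}$. In particular, $\R$ adds no cofinal branch to a thin $D$-list of $V^{\A}$.
\end{fact}

\begin{fact}\label{sc}
Let $\kappa$ be supercompact and $\tau<\kappa$ regular.
\begin{enumerate}
\item (Laver \cite{Lav}) There is a $\tau$-directed closed, $\kappa$-c.c.\ poset of size $\kappa$ that makes $\kappa$ \emph{indestructibly supercompact}, meaning supercompact after any $\kappa$-directed closed forcing.
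\item (Magidor \cite{Mag71}) For every limit $\Omega>\kappa$ and $x\in V_\Omega$ there are $\bar\Omega<\kappa$ and an elementary $\pi:V_{\bar\Omega}\to V_\Omega$ with $x$ in its range, $\crit(\pi)>\tau$ and $\pi(\crit(\pi))=\kappa$.
\item After $\Col(\tau,{<}\kappa)$, the cardinal $\kappa=\tau^+$ is \emph{generically indestructible}. By this we mean that in any $\kappa$-directed closed extension, for each regular $\mu\geq\kappa$, some $\tau$-closed poset adds an elementary embedding $j$ of that extension with $\crit(j)=\kappa$ and $\sup j[\mu]<j(\mu)$.
\end{enumerate}
\end{fact}

Item (3) is the usual lifting argument. One absorbs the directed closed poset $\R$ into $j(\Col(\tau,{<}\kappa))$ by \cite[Theorem 14.3]{Cum}, forces with the rest of that collapse, and then forces with $j(\R)$ below a master condition. When we use (2), $\Omega$ is always large.

The following notion is related to Magidor--Malitz reflection, which was studied at successors of singulars by Hayut \cite{Hay}.

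\begin{definition}
Let $\tau$ be regular and uncountable. A \emph{clique} of $E\subseteq[\tau]^3$ is a set $X\subseteq\tau$ with $[X]^3\subseteq E$. A poset is \emph{$\tau$-safe} if it preserves the regularity of $\tau$, and every ground model $E\subseteq[\tau]^3$ with no unbounded clique is forced to have no unbounded clique.
\end{definition}

Safety is preserved by two-step iterations and by restriction below a condition. A poset that keeps $\tau$ regular is $\tau$-safe provided that:
\begin{itemize}
\item[$(*)$] whenever $p$ forces that $\dot X\subseteq\tau$ is unbounded, there is an unbounded $X'\subseteq\tau$ any three elements of which are forced into $\dot X$ by a single extension of $p$.
\end{itemize}
So posets of size less than $\tau$ are $\tau$-safe, by the pigeonhole principle. So are $\tau$-closed posets, since we can decide elements of $\dot X$ along a decreasing sequence of length $\tau$. Posets that add no subsets of $\tau$ are trivially $\tau$-safe.

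\section{Indestructible ITP at the successor of a singular}

In this section $\theta<\delta$ are fixed infinite regular cardinals, and a poset is \emph{small} if it has size at most $\delta$. A \emph{frame} is an increasing sequence $\la\chi_\xi\mid\xi<\theta\ra$ of regular cardinals above $\delta$ with $\chi_\xi^{<\chi_\xi}=\chi_\xi$. We fix a frame and set $\nu=\sup_\xi\chi_\xi$ and $\mu=\nu^+$.

\begin{definition}
A \emph{layered product} is a full support product $\Q=\prod_{\xi_0\leq\xi\leq\theta}\Q_\xi$, for some $\xi_0<\theta$, such that
\begin{enumerate}
\item $\Q_\xi$ is $\delta^+$-directed closed, and is $\chi_\eta^{++}$-directed closed whenever $\xi_0\leq\eta<\xi$;
\item $|\Q_\xi|\leq\chi_\xi$ for $\xi<\theta$.
\end{enumerate}
A \emph{layered iteration} is a full support iteration $\I$ with iterands $\la\dot\I_\xi\mid\xi\leq\theta\ra$ that are forced to satisfy (1) with $\xi_0=0$, such that $|\I_{\leq\xi}|<\chi_\xi$ for all $\xi<\theta$.
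\end{definition}

Suppose that $\LL$ is small and $\Q$ is a layered product. By Easton's lemma, for $\xi_0\leq\xi<\theta$, any $\chi_\xi$-sequence of ordinals added by $\LL\times\Q$ is added by $\LL\times\Q_{\leq\xi}$, which has size at most $\chi_\xi$. It follows that $\nu$ remains a strong limit and $\mu$ remains regular. Moreover, each set of ordinals of size $\nu$ is covered by a ground model set of size $\nu$. To see this, split it into $\theta$ pieces of size less than $\nu$ and cover each piece. The sequence of covers is added by $\LL\times\Q_{\xi_0}$, so we can take the union of its possible values.

The same remarks apply to layered iterations. Small posets and layered iterations also preserve the frame and the cardinals $\chi_\xi^+$ and $\chi_\xi^{++}$.

\begin{definition}
Let the frame belong to $W$, and let $W'$ be obtained from $W$ by finitely many small posets and layered iterations. Let $\tau\leq\delta$ be regular and uncountable in $W'$. We say that $W'$ is \emph{$\tau$-robust} (over $W$, for this frame) if $\LL\times\Q$ forces $\ITP^W_\mu$ whenever, in $W'$, $\LL$ is small and $\tau$-safe and $\Q$ is a layered product.
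\end{definition}

\begin{theorem}\label{robust}
Suppose that in $W$ there is an indestructibly supercompact $\kappa$ with $\theta<\kappa<\delta$, and each $\chi_\xi^{++}$ is generically indestructible. Then there is a strong limit $\rho\in(\theta,\kappa)$ of cofinality $\theta$ such that $W$ is $\rho^+$-robust.
\end{theorem}

As in \cite{Sin,Nee,HS}, we consider counterexamples for all $\rho$ at once. To handle ineffability we collapse the set of all candidate branches, an idea going back to Baumgartner \cite{Bau}, and then produce a branch that differs from every candidate.

\begin{proof}
Let $R$ be the set of strong limits in $(\theta,\kappa)$ of cofinality $\theta$, and suppose the theorem fails. For each $\rho\in R$, choose a small $\rho^+$-safe $\LL^\rho$, a layered product $\Q^\rho$ with first index $\xi_\rho$, a cardinal $\lambda_\rho$, and a name $\dot d^\rho$ for a thin $\Pm(\lambda_\rho)^W$-list with no ineffable branch. By restricting the posets, we may assume that this is forced by the trivial condition of $\LL^\rho\times\Q^\rho$. Take $\Theta\geq 2^{|\LL^\rho\times\Q^\rho|\cdot\lambda_\rho}$ for all $\rho$, and let
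\[
\A^\rho=\LL^\rho\times\Q^\rho_{\xi_\rho},\qquad \Q=\Col(\mu,\Theta)\times\prod_{\rho\in R}\Q^\rho_{>\xi_\rho},
\]
with full support. Grouping factors with the same index, and giving the collapse index $\theta$, we see that $\Q$ is a layered product with first index $0$. Let $H$ be $\Q$-generic. Then $\kappa$ is supercompact in $W[H]$.

Let $g:\mu\to\Theta$ be the generic surjection, and set $z^\rho_\alpha=g[\alpha]\cap\lambda_\rho$. These sets belong to $W$, and they form a continuous chain that is cofinal in $\Pm(\lambda_\rho)^W$. Any extension of $W[H]$ by $\A^\rho$ contains an extension $N^\rho$ of $W$ by $\LL^\rho\times\Q^\rho$. In $W[H]$, fix $\A^\rho$-names
\begin{itemize}
\item $\la\dot b^\rho_\eta\mid\eta<\mu\ra$ enumerating all subsets of $\lambda_\rho$ in $N^\rho$;
\item $\la\dot t^\rho_\alpha(\zeta)\mid\zeta<\nu\ra$ enumerating the level of $\dot d^\rho$ at $z^\rho_\alpha$, for each $\alpha<\mu$.
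\end{itemize}
We omit the superscript $\rho$ when it is clear.

\begin{claim}\label{club}
There is a club $C\subseteq\mu$ in $W[H]$ such that for all $\rho\in R$ and $\alpha\in C$, the poset $\A^\rho$ forces the following. For every $\beta<\alpha$ there is $\gamma<\alpha$ such that $d_{z_\alpha}\cap z_\gamma\neq b_\eta\cap z_\gamma$ for all $\eta<\beta$.
\end{claim}

\begin{proof}
Since $R$ and each $\A^\rho$ have size less than $\mu$, it suffices to find a club for one $\rho$ in the extension by $\A^\rho$. No $b_\eta$ is ineffable in $N^\rho$, so there are functions $F_\eta$ with $d_z\neq b_\eta\cap z$ for all $z\in C_{F_\eta}\cap W$. Club many limit ordinals $\alpha$ have the following two properties:
\begin{itemize}
\item $z_\alpha\in C_{F_\eta}$ for all $\eta<\alpha$;
\item for each $\beta<\alpha$ there is $\beta'<\alpha$ such that any two distinct members of $\{b_\eta\mid\eta<\beta\}$ differ on $z_{\beta'}$.
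\end{itemize}
For such $\alpha,\beta,\beta'$, at most one member of $\{b_\eta\mid\eta<\beta\}$ agrees with $d_{z_\alpha}$ on $z_{\beta'}$. That member differs from $d_{z_\alpha}$ on $z_\alpha$, and hence on some $z_\gamma$ with $\beta'\leq\gamma<\alpha$.
\end{proof}

For $\xi<\theta$ we define $E_\xi\subseteq[\mu]^3$ in $W[H]$. A triple $\alpha<\beta<\gamma$ is in $E_\xi$ if there are $\rho\in R$ with $\xi_\rho\leq\xi$, a condition $a\in\A^\rho$, and $\zeta,\zeta'<\chi_\xi$ such that
\[
a\Vdash\ \dot t_\beta(\zeta)=\dot t_\gamma(\zeta')\cap z_\beta\ \text{ and }\ (\forall\eta<\alpha)\ \dot t_\beta(\zeta)\neq\dot b_\eta\cap z_\beta.
\]
There are at most $\chi_\xi$ possible witnesses $(\rho,a,\zeta,\zeta')$.

\begin{claim}\label{noclique}
In $W[H]$, no $E_\xi$ has an unbounded clique.
\end{claim}

\begin{proof}
Suppose $X$ is an unbounded clique of $E_\xi$. In $W[H_{>\xi}]$ there is a $\chi_\xi^+$-closed poset adding an embedding $j$ with critical point $\chi_\xi^{++}$ and $\sup j[\mu]<j(\mu)$. Let $H'$ be generic for this poset over $W[H]$. Since $|\Q_{\leq\xi}|\leq\chi_\xi$, the embedding lifts to $W[H]$, and $\cf(\mu)>\chi_\xi$ in $W[H][H']$.

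Pick $u\in j(X)$ above $j[\mu]$. For $\alpha\in X$, let $\alpha'$ be the next element of $X$. Then $\{j(\alpha),j(\alpha'),u\}\in j(E_\xi)$. Every witness to this is in the range of $j$, because the set of possible witnesses is smaller than the critical point. So a single witness $j(\rho,a,\zeta,\zeta')$ works for all $\alpha$ in an unbounded $X'\subseteq X$.

For $\alpha<\beta$ in $X'$, the condition $j(a)$ forces that $j(\dot t_{\alpha'}(\zeta))$ and $j(\dot t_{\beta'}(\zeta))$ are restrictions of the same node on level $u$. By elementarity,
\[
a\Vdash\ \dot t_{\alpha'}(\zeta)=\dot t_{\beta'}(\zeta)\cap z_{\alpha'}\ \text{ and }\ (\forall\eta<\alpha)\ \dot t_{\alpha'}(\zeta)\neq\dot b_\eta\cap z_{\alpha'}.
\]
Let $G\ni a$ be $\A^\rho$-generic over $W[H][H']$. Then $b=\bigcup_{\alpha\in X'}t_{\alpha'}(\zeta)$ is a cofinal branch through $d^\rho$. It differs from every $b_\eta$, so $b\notin N^\rho$.

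On the other hand, $W[H][H'][G]$ is obtained from $W^{\Q^\rho}$ by the product of $\LL^\rho$ with a $\delta^+$-closed poset, namely the remaining factors of $\Q$ followed by the poset for $H'$. This contradicts Fact~\ref{branch}, applied in $W^{\Q^\rho}$.
\end{proof}

In $W[H]$, take $\pi$ as in Fact~\ref{sc}(2), with $\crit(\pi)>\theta$ and with $\nu$, $C$ and $\la E_\xi\mid\xi<\theta\ra$ in its range. Let $\pi(\rho)=\nu$ and $\pi(\bar E_\xi)=E_\xi$. Since $W$ and $W[H]$ have the same $V_\kappa$, we have $\rho\in R$ and $\bar E_\xi\in W$. By Claim~\ref{noclique}, no $\bar E_\xi\subseteq[\rho^+]^3$ has an unbounded clique. Also $\alpha^*=\sup\pi[\rho^+]$ is in $C$.

Let $G$ be $\A^\rho$-generic over $W[H]$. By Easton's lemma, all subsets of $\rho^+$ in $W[H][G]$ belong to $W^{\LL^\rho}$. As $\LL^\rho$ is $\rho^+$-safe, in $W[H][G]$ the cardinal $\rho^+$ is regular and no $\bar E_\xi$ has an unbounded clique.

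Now let $t=d^\rho_{z_{\alpha^*}}$, and for $\alpha<\rho^+$ write $t\cap z_{\pi(\alpha)}=t_{\pi(\alpha)}(\zeta_\alpha)$. There are $\xi\geq\xi_\rho$ and an unbounded $X\subseteq\rho^+$ such that $\zeta_\alpha<\chi_\xi$ for all $\alpha\in X$. Using Claim~\ref{club} at $\alpha^*$, thin out $X$ so that whenever $\alpha<\beta$ are in $X$ and $\eta<\pi(\alpha)$, the sets $t$ and $b_\eta$ differ on $z_{\pi(\beta)}$. Then for each triple from $X$, some condition in $G$ witnesses that its image under $\pi$ is in $E_\xi$. So $X$ is an unbounded clique of $\bar E_\xi$, a contradiction.
\end{proof}

The next two lemmas allow the layered product to be chosen after further forcing. Both use term forcing. In the first, the quotient need not be closed, so Fact~\ref{branch} does not apply to it directly.

\begin{lemma}\label{smallstep}
If $W'$ is $\tau$-robust, then so is any extension of $W'$ by a small $\tau$-safe poset.
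\end{lemma}

\begin{proof}
Let $\LL$ be the poset. Let $\dot\LL'$ and $\dot\Q$ be $\LL$-names for a small $\tau$-safe poset and a layered product. By restricting $\LL$, we may assume that the first index of $\dot\Q$ is decided. The poset $\A=\LL*\dot\LL'$ is $\tau$-safe, and after passing to a dense subset it is small.

Let $\T$ be the set of $\LL$-names for elements of $\dot\Q$, with $q\leq_{\T}q'$ if the trivial condition forces $q\leq q'$. For $a\in\LL$ we put two more orders on the same set. In $\T_a$ we ask only that $a$ force $q\leq q'$. In $\T^a$ we ask only that every condition incompatible with $a$ force it. Each of these posets is the product of the corresponding term posets for the $\dot\Q_\xi$. As $\chi_\xi^\delta=\chi_\xi$, they are all layered products. By mixing names, the diagonal map is an isomorphism $\T\cong\T_a\times\T^a$.

Let $G\times K$ be $\A\times\T$-generic, and let $G_0\subseteq\LL$ and $K_a\subseteq\T_a$ be the induced filters. The interpretations $q^{G_0}$ for $q\in K$ generate a $\Q$-generic filter $H$ over $W'[G]$, and any condition in $\LL*(\dot\LL'\times\dot\Q)$ belongs to a generic obtained in this way. By robustness, $\ITP^W_\mu$ holds in $W'[G][K]$. So it is enough to show that a cofinal branch $b\in W'[G][K]$ through a thin $\Pm(\lambda)^W$-list of $W'[G][H]$ lies in $W'[G][H]$.

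If $a\in G_0$, then $H\in W'[G][K_a]$. Applying Fact~\ref{branch} in $W'[K_a]$ to $\A$ and $\T^a$, we get
\[
b\in W'[G][K_a]\quad\text{for every }a\in G_0.
\]
Choose a name $\dot b$ for which this is forced outright. Suppose $a\in\LL$ and $p\in\A$ has first coordinate below $a$. Then there is a dense open set of $q\in\T$ such that $(p^*,q)\Vdash\dot b=\dot c$ for some $p^*\leq p$ and some $\A\times\T_a$-name $\dot c$. There are at most $\delta$ pairs $(a,p)$, so we can fix $q\in K$ in all of these sets. We claim that $\eta\in b$ if and only if
\[
(p',q')\Vdash\eta\in\dot b\quad\text{for some $p'\in G$ and $q'\leq_{\T}q$ with $(q')^{G_0}\in H$}.
\]
This defines $b$ in $W'[G][H]$.

The forward direction is clear. Suppose $(p',q')$ is as displayed, but $(p'',q'')\in G\times K$ forces $\eta\notin\dot b$, where $q''\leq_\T q$. Since $H$ is a filter, there are a term $r$ and $a\in G_0$ with $a\Vdash r\leq q',q''$. Strengthen $q'$ and $q''$ by replacing each with $r$ below $a$. They are now equal in $\T_a$. By the choice of $q$, there are $p^*\leq p',p''$ and an $\A\times\T_a$-name $\dot c$ with $(p^*,q)\Vdash\dot b=\dot c$. Then one condition of $\A\times\T_a$ forces both $\eta\in\dot c$ and $\eta\notin\dot c$, which is impossible.
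\end{proof}

\begin{lemma}\label{closedstep}
If $W'$ is $\tau$-robust, then so is any extension of $W'$ by a layered iteration.
\end{lemma}

\begin{proof}
Let $\I$ be the iteration, and let $\LL$ and $\Q$ be a small $\tau$-safe poset and a layered product in the extension. Since $\I$ adds no subsets of $\delta$, we may take $\LL\in W'$, and it is $\tau$-safe there. For $\xi<\theta$ we may take $\Q_\xi$ to be a poset on a subset of $\chi_\xi$, so that it is added by $\I_{\leq\xi}$. By $\delta^+$-closure, densely many conditions of $\I$ decide $\LL$ and the first index $\xi_0$, and force each $\dot\Q_\xi$ to equal a given $\I_{\leq\xi}$-name. We work below such a condition, and treat $\I_{\leq\xi_0}$ as a single iterand.

For $\xi_0\leq\xi\leq\theta$, let $\T_\xi$ be the term poset of $\I_{<\xi}$-names for elements of $\dot\I_\xi*\dot\Q_\xi$. Since $\chi_\xi^{<\chi_\xi}=\chi_\xi$, the product $\T=\prod_\xi\T_\xi$ is layered. By $\delta^+$-closure again, the elements of $\T$ form a dense subset of $\I*\dot\Q$.

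Suppose $r,t\in\T$ and $r\leq t$ in $\I*\dot\Q$. Let $t'(\xi)$ name $r(\xi)$ if the $\I_{<\xi}$-part of $r$ is in the generic filter, and $t(\xi)$ otherwise. Then $t'\leq_\T t$, and $t'$ is equivalent to $r$ in $\I*\dot\Q$. So the identity is a projection from $\T$ to $\I*\dot\Q$.

Next suppose that $r$ is a lower bound in $\I*\dot\Q$ of a $\leq_\T$-decreasing sequence of length at most $\delta$. Apply the same formula, with $t$ any $\leq_\T$-lower bound of the sequence. This gives a $\leq_\T$-lower bound equivalent to $r$. Since $\I*\dot\Q$ is $\delta^+$-closed, it follows that the quotient of $\T$ by $\I*\dot\Q$ is $\delta^+$-closed.

Now $\LL\times\T$ forces $\ITP^W_\mu$. By Fact~\ref{branch}, applied after $\I*\dot\Q$, so does $\LL\times(\I*\dot\Q)$.
\end{proof}

\section{Adding a set that follows a ladder system}

\begin{definition}
A \emph{ladder system} on $\gamma$ is a sequence $\vec\ell=\la\ell_\alpha\mid\alpha\in T\ra$, where $T\subseteq\gamma$ is a set of limit ordinals and $\ell_\alpha$ is a cofinal subset of $\alpha$ of order type $\cf(\alpha)$. A set $a\subseteq\gamma$ \emph{follows} $\vec\ell$ if for every limit point $\alpha<\gamma$ of $a$, we have $\alpha\in T$ and $a$ contains a tail of $\ell_\alpha$. The system is \emph{coherent} if each $\ell_\alpha$ follows it.
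\end{definition}

The sets that follow $\vec\ell$ are closed under finite unions and under intersection with intervals. Countable sets of this kind are constructed in \cite{GH}. We now force longer ones.

\begin{theorem}\label{ladder}
Let $\theta=\theta^{<\theta}$ be regular, and let $\gamma>\theta^+$ be regular with $\eta^\theta<\gamma$ for all $\eta<\gamma$. Let $\vec\ell=\la\ell_\alpha\mid\alpha\in T\ra$ be a coherent ladder system on $\gamma$. Suppose that all points of $T$ have cofinality at most $\theta$, and $T\cap\cof(\theta)$ is stationary. Then there is a poset of size $\gamma$ that
\begin{enumerate}
\item adds no sequences of ordinals of length less than $\theta$;
\item is $\tau$-safe for every regular uncountable $\tau\leq\theta^+$;
\item adds a cofinal subset of $\gamma$ of order type $\theta^+$ that follows $\vec\ell$.
\end{enumerate}
\end{theorem}

\begin{proof}
The poset is a two-step iteration. First force with the subsets of $\gamma$ of size at most $\theta$, ordered by end-extension. This poset is $\theta^+$-closed, so it satisfies (1) and (2). It adds a cofinal $Y\subseteq\gamma$ of order type $\theta^+$. Let $T'$ be the set of $\alpha\in T$ such that $Y$ contains a tail of $\ell_\alpha$.

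\begin{claim}
$T'\cap\cof(\theta)$ meets every club of $\gamma$ in the extension.
\end{claim}

\begin{proof}
Let $y_0\subseteq\beta<\gamma$ force that $\dot C$ is a club. Take a continuous $\in$-chain $\la N_\eta\mid\eta<\gamma\ra$ of elementary submodels of a large $H_\Omega$ containing these objects, such that $|N_\eta|<\gamma$, $N_\eta\cap\gamma\in\gamma$, and $N_{\eta+1}$ is closed under $\theta$-sequences. Choose $\alpha\in T\cap\cof(\theta)$ with $N_\alpha\cap\gamma=\alpha$.

We build a decreasing sequence $\la y_\xi\mid\xi<\theta\ra$ of conditions bounded in $\alpha$, so that each point of $\ell_\alpha\setminus\beta$ is either in $y_\xi$ or above all of $y_\xi$. At limits take unions. Given $y_\xi$, choose $\eta<\alpha$ so that $N=N_{\eta+1}$ contains $y_\xi$ and the $\xi$-th point of $\ell_\alpha$. Then $y_\xi\cup((\ell_\alpha\cap N)\setminus\beta)$ is in $N$ and end-extends $y_\xi$. Extend it inside $N$ to a condition $y_{\xi+1}$ that forces into $\dot C$ some ordinal of $N$ above that point. Finally, $\bigcup_\xi y_\xi$ contains $\ell_\alpha\setminus\beta$ and forces $\alpha\in\dot C$.
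\end{proof}

For $\alpha\in T'$, replace $\ell_\alpha$ by a tail contained in $Y$. These tails form a coherent system, which we copy to $\theta^+$ using the increasing enumeration of the closure of $Y$. A set that follows the copy is mapped by this enumeration to a set that follows $\vec\ell$. So for the second step we may assume that $\gamma=\theta^+$. Let $S=T\cap\cof(\theta)$, a stationary set, and put $\ell_\gamma=\emptyset$.

The second poset $\Sb$ is a variant of the posets that add a club with small conditions \cite{Bau,AS}. A condition is a pair $p=(a_p,h_p)$ such that:
\begin{itemize}
\item $h_p$ is a function with $\gamma\in\dom(h_p)\subseteq S\cup\{\gamma\}$, $|h_p|<\theta$, and $h_p(\alpha)<\alpha$;
\item the intervals $[h_p(\alpha),\alpha)$, called the \emph{gaps} of $p$, are pairwise disjoint;
\item $a_p\subseteq\gamma$ follows $\vec\ell$, and agrees with $\ell_\alpha$ on each gap $[h_p(\alpha),\alpha)$;
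\item $|a_p\setminus O_p|<\theta$, where $O_p$ is the union of the gaps.
\end{itemize}
We let $q\leq p$ if $\dom(h_p)\subseteq\dom(h_q)$, $h_q\geq h_p$ on $\dom(h_p)$, $O_q\subseteq O_p$, and $a_p\subseteq a_q\subseteq a_p\cup O_p$.

A condition is determined by $h_p$ and $a_p\setminus O_p$, so $|\Sb|=\theta^+$. Raising values of $h_p$ within their gaps gives an extension of $p$. For $\alpha\in S$ above $h_p(\gamma)$, we get an extension $p^\alpha$ by adding $\ell_\alpha\setminus h_p(\gamma)$ to $a_p$ and splitting the top gap into $[h_p(\gamma),\alpha)$ and $[\alpha,\gamma)$.

If a limit ordinal $\beta<\gamma$ is not a limit point of $a_p$, then it is neither an element nor a limit point of $\dom(h_p)$. So for such $\beta$,
\begin{equation}\tag{$\dagger$}\label{gap}
\sup(O_p\cap\beta)=\beta\ \text{ implies }\ h_p(\alpha)<\beta<\alpha,\text{ where }\alpha=\min(\dom(h_p)\setminus\beta).
\end{equation}

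Let $K$ be the union of the $a_p$ for $p$ in the generic filter. By density, $K$ is unbounded in $\gamma$. Given $p$ and a limit $\beta<\gamma$, either $\beta$ is a limit point of $a_p$, or by \eqref{gap} we can raise at most one value of $h_p$ to force that $\beta$ is not a limit point of $K$. Hence $K$ follows $\vec\ell$.

\begin{claim}\label{descending}
Suppose $\theta>\omega$. For any $p_0\in\Sb$ and dense open sets $\la D_\xi\mid\xi<\theta\ra$, there is a decreasing sequence $\la p_\xi\mid\xi<\theta\ra$ with $p_{\xi+1}\in D_\xi$.
\end{claim}

\begin{proof}
Take a continuous $\in$-chain $\la N_\eta\mid\eta<\gamma\ra$ of elementary submodels of size $\theta$ containing these objects, such that $N_\eta\cap\gamma\in\gamma$ and $N_{\eta+1}$ is closed under sequences of length less than $\theta$. Choose $\varepsilon\in S$ with $N_\varepsilon\cap\gamma=\varepsilon$. Every condition $p$ with $h_p(\gamma)<\varepsilon$ is in $N_\varepsilon$. We arrange that $h_{p_\xi}(\gamma)<\varepsilon$, that the conditions $q_\xi=(p_\xi)^\varepsilon$ are also decreasing, and that
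\begin{equation}\tag{$\ddagger$}\label{move}
\ell_\alpha\text{ meets }[h_{q_\xi}(\alpha),h_{q_{\xi+1}}(\alpha))\text{ for all }\alpha\in\dom(h_{q_\xi})\cap\gamma.
\end{equation}

Given $p_\xi$, choose $\eta<\varepsilon$ so that $N=N_{\eta+1}$ contains $p_\xi$ and the set $x=(\ell_\varepsilon\cap N)\setminus h_{p_\xi}(\gamma)$ is nonempty. Since $|x|<\theta$, we have $x\in N$. Inside $N$, add $x$ to $a_{p_\xi}$, raise $h_{p_\xi}(\gamma)$ above $x$, and raise every other $h_{p_\xi}(\alpha)$ past a point of $\ell_\alpha$. Then extend to $p_{\xi+1}\in D_\xi\cap N$. The points of $\ell_\varepsilon$ in $[h_{p_\xi}(\gamma),h_{p_{\xi+1}}(\gamma))$ are exactly those of $x$, so $q_{\xi+1}\leq q_\xi$.

At a limit $\zeta<\theta$, let $a_q=\bigcup_{\xi<\zeta}a_{q_\xi}$, and let $h_q$ be the pointwise supremum of the $h_{q_\xi}$ on the union of their domains. To see that $q$ is a condition below all $q_\xi$, the only nontrivial point is that $a_q$ follows $\vec\ell$. We show that each limit point $\beta$ of $a_q$ is a limit point of some $a_{q_\xi}$.

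Suppose not. Then $\beta<\varepsilon$. Since $a_q\setminus a_{q_\xi}\subseteq O_{q_\xi}$, \eqref{gap} gives $h_{q_\xi}(\alpha_\xi)<\beta<\alpha_\xi\leq\varepsilon$, where $\alpha_\xi=\min(\dom(h_{q_\xi})\setminus\beta)$. The $\alpha_\xi$ are nonincreasing, so they have an eventual value $\alpha$, and $h_q(\alpha)\leq\beta$. For large $\xi$ we have $\ell_\alpha\setminus h_{q_\xi}(\alpha)\subseteq a_{q_\xi}$, so $\beta$ is not a limit point of $\ell_\alpha$. But $a_q$ agrees with $\ell_\alpha$ on $[h_q(\alpha),\alpha)$, which rules out $h_q(\alpha)<\beta$. And $h_q(\alpha)$ is a limit point of $\ell_\alpha$ by \eqref{move}, which rules out $h_q(\alpha)=\beta$.

Now obtain $p_\zeta$ from $q$ by cutting $a_q$ off at $h_q(\varepsilon)$ and merging the top two gaps. Then $p_\zeta$ extends all earlier $p_\xi$, and $(p_\zeta)^\varepsilon=q$.
\end{proof}

It follows that $\Sb$ satisfies (1). By $(*)$, it is $\tau$-safe for all regular uncountable $\tau\leq\theta$. It remains to treat $\tau=\theta^+$.

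\begin{claim}\label{centered}
Suppose $q_\alpha\leq p^\alpha$ for all $\alpha$ in a stationary $S'\subseteq S$. Then there is an unbounded $X\subseteq S'$ such that any finitely many $q_\alpha$ with $\alpha\in X$ have a common extension.
\end{claim}

\begin{proof}
By Fodor's lemma and $\theta^{<\theta}=\theta$, we may assume that $h_{q_\alpha}(\alpha)=\beta$, $a_{q_\alpha}\cap\beta$ and $h_{q_\alpha}\restriction\alpha$ do not depend on $\alpha$.

There is a set $t$ with the following property: as $\alpha$ ranges over the members of $S'$ for which $t$ is a proper initial segment of $\ell_\alpha\setminus\beta$, the next point $m_\alpha$ of $\ell_\alpha\setminus\beta$ takes unboundedly many values. Otherwise, by induction on $\xi<\theta$, the ladders $\ell_\alpha\setminus\beta$ would have at most $\theta$ initial segments of order type $\xi$, and their $\xi$-th points would be bounded in $\gamma$. Then $S'$ would be bounded.

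Choose an unbounded set $X$ of such $\alpha$ so that $h_{q_\alpha}(\gamma)<m_{\alpha'}$ whenever $\alpha<\alpha'$ are in $X$. For $\alpha\in X$, the set $a_{q_\alpha}$ consists of the common part below $\beta$, the set $t$, and a subset of $B_\alpha=[m_\alpha,h_{q_\alpha}(\gamma))$. The intervals $B_\alpha$ are pairwise disjoint. For $\alpha'\neq\alpha$, the interval $B_{\alpha'}$ lies inside one of the gaps $[\beta,\alpha)$ and $[h_{q_\alpha}(\gamma),\gamma)$ of $q_\alpha$.

Given finitely many $\alpha\in X$, take the union of the sets $a_{q_\alpha}$. Shrink each gap $[\beta,\alpha)$ to $[m_\alpha,\alpha)$, use the top gap of the last condition, and keep all the gaps that are not of these two kinds. This is a common extension.
\end{proof}

Suppose $p$ forces that $\dot f:\theta\to\gamma$ is cofinal. Choose $q_\alpha\leq p^\alpha$ deciding some $\dot f(\xi_\alpha)$ to be an ordinal above $\alpha$. The map $\alpha\mapsto\xi_\alpha$ is constant on a stationary set, and Claim~\ref{centered} gives compatible conditions that decide the same value differently. So $\theta^+$ is preserved, and $K$ has order type $\theta^+$.

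Finally, if $p$ forces that $\dot X\subseteq\gamma$ is unbounded, choose $q_\alpha\leq p^\alpha$ forcing a specific ordinal above $\alpha$ into $\dot X$. Claim~\ref{centered} then gives $(*)$, so $\Sb$ is $\theta^+$-safe.
\end{proof}

\section{ITP below $\aleph_{\omega_n}$}

Assume the hypotheses of Theorem~\ref{main} in $V$, and let $\delta=\kappa_{n-1}^+$. Let $\la\kappa_{\alpha,m}\mid\alpha<\delta,\ m<n\ra$ be supercompact cardinals above $\delta$, increasing in the lexicographic order. Let $s_{\alpha,m}$ be the supremum of $\delta$ and the terms before $\kappa_{\alpha,m}$, and set
\[
\chi_{\alpha,m}=s_{\alpha,m}^{++},\qquad\nu_\alpha=s_{\alpha,0}.
\]
The singular cardinals below $\aleph_{\omega_n}$ in the final model will be among the $\nu_\alpha$. The construction has $n$ stages. Stage $i$ uses $\kappa_i$ and the $\kappa_{\alpha,i}$ to handle cofinality $\aleph_i$.

\begin{lemma}\label{stages}
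There are generic extensions
\[
V=V_0\subseteq W_0\subseteq V_1\subseteq\dots\subseteq W_{n-1}\subseteq V_n
\]
and cardinals $\omega=\theta_0<\dots<\theta_n$, with $\theta_{k+1}<\kappa_k$, such that the following hold in each $V_i$.
\begin{enumerate}
\item $\theta_k=\aleph_k$ for $k\leq i$, and $\theta_k^{<\theta_k}=\theta_k$ for $k<i$. The cardinal $\kappa_{n-1}$ is inaccessible, and $\kappa_m$ and $\kappa_{\alpha,m}$ are supercompact for $m\geq i$.
\item All $V$-cardinals $\geq\delta$ outside the intervals $(\chi_{\alpha,m}^+,\kappa_{\alpha,m})$ are preserved, and $\kappa_{\alpha,m}=\chi_{\alpha,m}^{++}$ for $m<i$. GCH holds at all cardinals $\geq\delta$, except possibly in the intervals $[\chi_{\alpha,m}^+,\kappa_{\alpha,m})$ with $m\geq i$.
\item There is a coherent ladder system on $\delta$ with domain $\bigcup_{k<i}T_k\cup Z_i$, where $T_k\subseteq\cof(\theta_k)$, and $Z_i\subseteq\cof(\theta_i)$ is stationary.
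\item For $k<i$ and $\alpha\in T_k$, the sequence $\la\chi_{\beta,k}\mid\beta\in\ell_\alpha\ra$ is a frame in $W_k$, and $V_i$ is $\theta_{k+1}$-robust over $W_k$ for this frame.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i=0$, take any ladder system with domain $Z_0=\delta\cap\cof(\omega)$. Suppose that $i<n$ and $V_i$ is given.

\emph{Defining $W_i$.} Let $\J$ be the iteration of Laver preparations for $\kappa_i,\dots,\kappa_{n-1}$. We take the first to be $\theta_i^+$-directed closed, and the one for $\kappa_{m+1}$ to be $\kappa_m^+$-directed closed. After $\J$, let $\I$ be the full support iteration along the pairs $(\alpha,m)$ with $m\geq i$ that forces with
\begin{itemize}
\item $\Col(\chi_{\alpha,i}^+,{<}\kappa_{\alpha,i})$ at $(\alpha,i)$;
\item a $\chi_{\alpha,m}^+$-directed closed Laver preparation for $\kappa_{\alpha,m}$ at $(\alpha,m)$, when $m>i$.
\end{itemize}
Let $W_i$ be an extension of $V_i$ by $\J*\dot\I$.

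Consider any pair $(\alpha,m)$ with $m<n$, and write $s=s_{\alpha,m}$. The part of $\I$ before $(\alpha,m)$ has size at most $s^+$. If $s$ is regular, that part is $s$-c.c.\ and has size at most $s$. The part from $(\alpha,m)$ on is $\chi_{\alpha,m}^+$-directed closed, and the part strictly after $(\alpha,m)$ is $\kappa_{\alpha,m}$-directed closed. If $s$ is singular, it remains a strong limit and $\I$ adds no $\cf(s)$-sequences, so $s^+$ is preserved and $2^s=s^+$. The same holds at the supremum of all the $\kappa_{\alpha,m}$. These factorizations give (2) in $W_i$, with $i+1$ in place of $i$.

By the same factorizations, Fact~\ref{sc} and the L\'evy--Solovay theorem, the following hold in $W_i$. The cardinals $\kappa_i,\dots,\kappa_{n-1}$ are indestructibly supercompact, each $\kappa_{\alpha,i}=\chi_{\alpha,i}^{++}$ is generically indestructible, and $\kappa_{\alpha,m}$ is supercompact for $m>i$. Also $Z_i$ remains stationary, since $|\J|<\delta$ and $\I$ is $\delta^+$-closed.

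Let $k<i$ and $\alpha\in T_k$. The poset $\J$ is small and $\theta_{k+1}$-safe. If we cut $\I$ at the positions $(\beta,k)$ for $\beta\in\ell_\alpha$, where it does no forcing, it becomes a layered iteration for the frame in (4). So (4) holds of $W_i$, by Lemmas~\ref{smallstep} and~\ref{closedstep}.

\emph{Choosing $\theta_{i+1}$.} Work in $W_i$. For each $\alpha\in Z_i$, apply Theorem~\ref{robust} to $\theta_i$, $\kappa_i$ and the frame $\la\chi_{\beta,i}\mid\beta\in\ell_\alpha\ra$. Since $\kappa_i<\delta$, one $\rho$ works for all $\alpha$ in a stationary $T_i\subseteq Z_i$. Let $\theta_{i+1}=\rho^+$. Let $\vec\ell$ be the restriction of our ladder system to $\bigcup_{k\leq i}T_k$. It is still coherent, because the limit points of a ladder below its supremum have cofinality less than $\theta_i$.

\emph{Defining $V_{i+1}$.} Consider the embeddings $\pi$ given by Fact~\ref{sc}(2) for $\kappa_i$ that have $\crit(\pi)>\rho^+$ and have $\delta$ and $\vec\ell$ in their range. Write $\pi(\gamma)=\delta$ and $\pi(\vec e\,)=\vec\ell$. The ordinal $\sup\pi[\gamma]$ belongs to every club of $\delta$ in the range of $\pi$, so these ordinals form a stationary set. Each pair $(\gamma,\vec e\,)$ has rank less than $\kappa_i$. So we can fix one pair, a stationary $Z_{i+1}\subseteq\delta$, and for each $\alpha\in Z_{i+1}$ such an embedding $\pi_\alpha$, with
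\[
\pi_\alpha(\gamma)=\delta,\qquad\pi_\alpha(\vec e\,)=\vec\ell,\qquad\sup\pi_\alpha[\gamma]=\alpha.
\]

By elementarity, $\gamma$ is the successor of an inaccessible above $\rho$. Also $\vec e$ is a coherent ladder system on $\gamma$, whose domain consists of points of cofinality at most $\theta_i$ and meets $\cof(\theta_i)$ in a stationary set. Force with $\Col(\theta_i,\rho)$. This poset is $\theta_i$-closed and has size $\rho$, so it is $\theta_{k+1}$-safe for all $k\leq i$. It forces $\theta_i^{<\theta_i}=\theta_i$ and $\theta_i^+=\theta_{i+1}$. Theorem~\ref{ladder} now applies to $\theta_i$, $\gamma$ and $\vec e$. Force with the resulting poset to obtain $V_{i+1}$, together with a cofinal $\bar K\subseteq\gamma$ of order type $\theta_{i+1}$ that follows $\vec e$.

The forcing from $W_i$ to $V_{i+1}$ has size less than $\kappa_i$ and is $\theta_{k+1}$-safe for all $k\leq i$. So (1) and (2) hold, $Z_{i+1}$ remains stationary, and (4) follows from Lemma~\ref{smallstep}. For (3), set $\ell_\alpha=\pi_\alpha[\bar K]$ for $\alpha\in Z_{i+1}$. If $\beta<\gamma$ is a limit point of $\bar K$, then $\beta\in\dom(\vec e\,)$, and the order type of $e_\beta$ is below $\crit(\pi_\alpha)$. Hence $\pi_\alpha$ is continuous at $\beta$, and $\ell_{\pi_\alpha(\beta)}=\pi_\alpha[e_\beta]$. It follows that the enlarged system is coherent.
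\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In $V_n$, fix $\alpha^*\in Z_n$ and let $K=\ell_{\alpha^*}$. Then $K$ has order type $\theta_n=\omega_n$. Every limit point $\alpha<\alpha^*$ of $K$ is in some $T_k$, and $K$ contains a tail of $\ell_\alpha$. For $\beta\in K$, let $\beta^-=\sup\{\eta+1\mid\eta\in K\cap\beta\}$.

Add a Cohen real $c$, which is needed only for Theorem~\ref{narrow}. By Lemma~\ref{smallstep}, clause (4) of Lemma~\ref{stages} still holds of $V_n[c]$. In $V_n[c]$, form the full support product
\[
\PP=\prod_{\beta\in K}\Col(\nu_{\beta^-}^+,\nu_\beta^+).
\]
The final model $N$ is an extension of $V_n[c]$ by $\Col(\theta_n,\delta)\times\PP$.

GCH holds in $V_n[c]$ at all cardinals $\geq\delta$. So for $\beta\in K$, the product of the factors of $\PP$ with index at most $\beta$ has size $\nu_\beta^+$. The product of the other factors is $\nu_{\beta+1}^+$-directed closed. By the usual analysis of products of collapses, the cardinals collapsed in passing to $N$ are exactly those in $(\theta_n,\delta]$ and in the intervals $(\nu_{\beta^-}^+,\nu_\beta^+]$, and GCH holds in $N$ from $\theta_{n-1}$ on. Below $\theta_{n-1}$ it holds by Lemma~\ref{stages}(1).

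The intervals $[\nu_{\beta^-},\nu_{\beta+1})$ for $\beta\in K$ partition $[\delta,\nu_{\alpha^*})$. By Lemma~\ref{stages}(2), each of them contains a finite, nonzero number of cardinals of $N$. Hence $\nu_{\alpha^*}=\aleph_{\omega_n}$ in $N$, and the singular cardinals below it are exactly the $\nu_\alpha$ for limit points $\alpha<\alpha^*$ of $K$.

Fix such an $\alpha$, say $\alpha\in T_k$. The frame $\la\chi_{\beta,k}\mid\beta\in\ell_\alpha\ra$ has supremum $\nu_\alpha$. Take a tail of $\ell_\alpha$ contained in $K$, and cut $\PP$ just after each index $\beta$ in this tail. Since $\nu_\beta^+\leq\chi_{\beta,k}$ and $\chi_{\beta,k}^{++}\leq\nu_{\beta+1}$, this presents $\PP$ as a layered product for the frame. The poset $\Col(\theta_n,\delta)$ is small and $\theta_n$-closed, so it is $\theta_{k+1}$-safe. By robustness, $\ITP^{W_k}_{\nu_\alpha^+}$ holds in $N$, and therefore so does $\ITP_{\nu_\alpha^+}$.
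\end{proof}

We turn to narrow systems. Following \cite{LH}, a \emph{concrete $\Pm(\lambda)$-system} is a sequence $\la S_z\mid z\in D\ra$, where $D\subseteq\Pm(\lambda)$ is cofinal and $\emptyset\neq S_z\subseteq\mathcal P(z)$, such that for all $z\subseteq y$ in $D$ there is $x\in S_y$ with $x\cap z\in S_z$. Its \emph{width} is $\sup_z|S_z|$. A \emph{cofinal branch} is a set $b$ with $b\cap z\in S_z$ for cofinally many $z$. The narrow system property asserts that there is such a branch whenever the successor of the width is less than $\mu$.

We use the Key Lemma of Hamkins \cite{Ham}, in the following special case. Suppose we add a Cohen real and then force with a countably closed poset. If $\mu$ has uncountable cofinality, then any subset of $\mu$ whose proper initial segments are all in the ground model is itself in the ground model. The system below is modeled on the use of names in Hamkins' superdestructibility argument \cite{Ham98}.

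\begin{proof}[Proof of Theorem~\ref{narrow}]
Let $\mu=\nu_\alpha^+$, where $\alpha<\alpha^*$ is a limit point of $K$, and work in $N$. The factor of $\PP$ with index $\beta=\min(K\setminus\alpha)$ is $\Col(\mu,\nu_\beta^+)$. It adds a set $A\subseteq\mu$ that is not in $V_n[c]$, but has all its proper initial segments there. For each limit $\eta<\mu$, choose a Cohen name $\dot A_\eta\in V_n$ for $A\cap\eta$. For $k<\omega$ let
\[
x_{\eta,k}=\{(\zeta,p)\in\eta\times2^{<\omega}\mid p\supseteq c\restriction k\text{ and }p\Vdash\zeta\in\dot A_\eta\}\in V_n,
\]
and let $S_\eta=\{x_{\eta,k}\mid k<\omega\}$. Fix in $V_n$ a bijection from $\mu\times2^{<\omega}$ to $\mu$ that maps $\eta\times2^{<\omega}$ onto $\eta$ for each limit $\eta$. Through it we regard $x_{\eta,k}$ as a subset of $\eta$.

If $\eta<\eta'$, then some $c\restriction k$ forces $\dot A_\eta=\dot A_{\eta'}\cap\eta$, and so $x_{\eta',k}$ restricts to $x_{\eta,k}$. Thus the $S_\eta$ form a concrete $\Pm(\mu)$-system of countable width.

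Suppose $b$ is a cofinal branch. All its proper initial segments are in $V_n$. Since $N$ is a countably closed extension of $V_n[c]$, the Key Lemma gives $b\in V_n$. But then
\[
A=\{\zeta<\mu\mid(\zeta,c\restriction k)\in b\text{ for some }k<\omega\}
\]
belongs to $V_n[c]$, a contradiction.
\end{proof}

\section{Open problems}

The proof of Theorem~\ref{main} needs the posets of Section 4 to be small relative to every singular cardinal treated. With infinitely many stages they would act cofinally below $\aleph_\omega$, and Theorem~\ref{robust} would no longer apply at $\aleph_{\omega+1}$. The first case of the question of Golshani and Hayut that we do not reach is therefore the following.

\begin{question}
Can the tree property, or $\ITP$, hold at the successor of every singular cardinal below $\aleph_{\omega_\omega}$?
\end{question}

\begin{question}
Can $\ITP$ hold at the successor of every singular cardinal?
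\end{question}

Since GCH holds in our model, the tree property fails there at every successor of a regular cardinal.

\begin{question}
Can $\ITP$ hold at all successors of singulars below $\aleph_{\omega_1}$ and also at $\aleph_m$ for all $1<m<\omega$?
\end{question}

\end{document}
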